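\documentclass[a4paper,11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\mypar}[1]{\paragraph*{#1}}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Testing 3-manifold groups for finite quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every finite group $G$ that is not nilpotent, it is \NP-complete to decide whether the fundamental group of a given closed 3-manifold maps onto $G$. We also show that the existence of a connected $k$-sheeted cover is \NP-complete for every $k\geq 3$. Among non-Abelian nilpotent groups, we find both hard and tractable targets.
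\end{abstract}

\section{Introduction}

Finite quotients of the fundamental group are among the most useful computable invariants of a space. They describe its finite covers, they certify that it is not simply connected, and they are a standard means of telling manifolds apart. For arbitrary finite complexes, it is undecidable whether a non-trivial finite quotient exists~\cite{BW}. Once the quotient $G$ is fixed, the question lies in \NP{} and becomes one of solving equations over $G$.

Such equations are well understood when any system, with constants, may appear in the input. Goldmann and Russell proved that the problem is tractable for Abelian $G$ and \NP-complete otherwise~\cite{GR}. Larrauri and \v{Z}ivn\'y extended this classification to promise equations over groups and monoids~\cite{LZ}. The systems that come from closed 3-manifolds are much more special. They have no constants, a Heegaard splitting supplies only as many equations as unknowns, and Poincar\'e duality ties the equations to one another. In particular, a reduction cannot simply add the equations it needs.

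Kuperberg and Samperton overcame these difficulties for non-Abelian \emph{simple} groups $G$. They proved that it is \NP-complete to decide whether a 3-manifold group maps onto $G$, and deduced the same for the existence of a connected $k$-sheeted cover with $k\geq 5$~\cite{KS}. They list nilpotent, solvable, and general non-solvable targets as unresolved. Their manifolds are homology spheres, which have no non-trivial solvable quotients. Thus their construction does not reach even the symmetric group $S_3$, or covers with three or four sheets. In this paper we settle the problem for all targets that are not nilpotent.

\mypar{Contributions}
Section~\ref{sec:results} gives the formal statements.

Our main result is that the problem is \NP-complete for every finite non-nilpotent group. We prove a gap version: it is hard to distinguish manifolds whose group maps onto a free group of any given rank from those whose group does not map onto $G$. It follows that the cut number of a 3-manifold is hard to approximate.

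The combinatorial part of our reductions, in Section~\ref{sec:active}, adapts the idea behind the hardness proof in~\cite{LZ}. There, a homomorphism from a direct power of a group is split into commuting coordinate images, and one follows the coordinates that are ``active''. Some coordinate stays active whenever an active coordinate is split, and only boundedly many coordinates can have non-Abelian image. We apply this to a power of a free group indexed by truth assignments. Non-nilpotent targets need only the first of these two properties, while nilpotent targets need both.

The main new tool is in Section~\ref{sec:abelian}. It is a surgery gadget that switches a relation on or off depending on a linear representation of the fundamental group. With it, a single manifold imposes a linearly independent set of equations for each of exponentially many representations, and independence is what Poincar\'e duality requires. Section~\ref{sec:nonabelian} treats the remaining non-nilpotent groups by confining a gadget from~\cite{KS} to a minimal normal subgroup.

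Our second result, in Section~\ref{sec:covers}, settles covers with three and four sheets. This completes the classification by number of sheets.

Our third result, in Section~\ref{sec:nilpotent}, is that nilpotent groups with a large commutator subgroup are hard under randomised reductions. On the other hand, the Heisenberg groups of odd order are tractable. We do not obtain a full classification of nilpotent targets.

\mypar{Related work}
For inputs that are arbitrary finite presentations, Elder, Shen, and Wei{\ss} proved hardness for dihedral targets~\cite{ESW}, and Samperton and Wei{\ss} studied the counting problem, for which they also considered 3-manifolds and targets of class two~\cite{SW}. Hardness for arbitrary presentations does not transfer to 3-manifolds. The restrictions that duality places on finite quotients of 3-manifold groups are described by Sawin and Wood~\cite{SaW}.

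Several ingredients come from elsewhere. In Lemma~\ref{lem:commuting}, the use of generators indexed by sets of literals, with relations depending only on unions, follows the moment matrices of Guruswami, Ren, and Tang~\cite{GRT}. The decoding of bounded lists is in the spirit of Barto and Kozik~\cite{BK}. Prescribing equivariant linking numbers by clasps is classical~\cite{Wall}, as is prescribing cup products by Borromean rings~\cite{Sullivan}. Generic trilinear forms were used to bound cut numbers by Sikora~\cite{Sikora}.

\section{Preliminaries}\label{sec:prelims}

We write $[k]=\{1,\dots,k\}$. A \emph{formula} is a 3-CNF formula.

\mypar{Groups}
We put $[g,h]=ghg^{-1}h^{-1}$ and write $\gamma_1G=G,\gamma_2G,\dots$ for the lower central series. The free group on a set $X$ is $F(X)$, and $F_d$ is the free group on $a_1,\dots,a_d$. A homomorphism \emph{kills} an element if it sends it to the identity.

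\begin{lemma}\label{lem:minimal}
Every finite non-nilpotent group has a quotient $Q$ with a unique minimal normal subgroup $S$, such that $P=Q/S$ is nilpotent and one of the following holds:
\begin{enumerate}
\item[(A)] $Q=V\rtimes P$, where $V=S$ is a faithful irreducible $\FF_pP$-module, $P\neq 1$, and $p\nmid|P|$;
\item[(B)] $S$ is a direct power of a non-Abelian simple group $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a non-nilpotent quotient $Q$ of least order. Two minimal normal subgroups would embed $Q$ in a product of nilpotent groups, so there is only one, $S$. If $S$ is non-Abelian then (B) holds. Otherwise $S$ is an irreducible $\FF_pP$-module for some prime $p$. A finite group that is nilpotent modulo its Frattini subgroup is nilpotent, so the Frattini subgroup of $Q$ is trivial. Hence some maximal subgroup does not contain $S$, and it is a complement to $S$. The kernel of its action on $S$ is normal in $Q$ and misses $S$, so the action is faithful. The Sylow $p$-subgroup of $P$ is normal, so it acts trivially on an irreducible module and is therefore trivial. Finally, $P\neq1$ as $Q$ is not Abelian.
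\end{proof}

\mypar{Cocycles}
Let a group $\Gamma$ act linearly on a vector space $V$. A \emph{cocycle} is a map $z:\Gamma\to V$ with $z(gh)=z(g)+gz(h)$. It is a \emph{coboundary} if $z(g)=(g-1)v$ for some $v\in V$. Every map $X\to V$ extends uniquely to a cocycle on $F(X)$. A cocycle that vanishes on some elements that act trivially factors through the quotient by their normal closure. If the actions of $g$ and $h$ commute, then
\begin{equation}\label{eq:comm}
z([g,h])=(g-1)z(h)-(h-1)z(g).
\end{equation}
The lifts of a homomorphism $\rho:\Gamma\to P$ to $V\rtimes P$ are the maps $(z,\rho)$ with $z$ a cocycle. If $z$ is a coboundary, the image of the lift lies in a conjugate of $P$. We write $V^*$ for the dual module, and $g\mapsto g^*$ for the involution of $\ZZ\Gamma$ that inverts the elements of $\Gamma$.

\mypar{Surgery}
Input manifolds are closed, connected, orientable, and triangulated. We describe our manifolds by surgery; Appendix~\ref{app:triangulate} explains how to triangulate them in polynomial time.

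For a finite set $X$, let $M_X$ be the result of $0$-surgery on an unlink in $S^3$ with components indexed by $X$. Its fundamental group is $F=F(X)$, generated by the meridians of the unlink. Consider a framed link in $M_X$ with exterior $E$. We join each component $C$ to the base point by a path, its \emph{whisker}. This defines a meridian $\mu_C$ and a framed longitude $\lambda_C$ in $\pi_1E$. Killing all meridians gives $F$. Killing all longitudes gives $\pi_1M$, where $M$ is the result of surgery on the link. Killing both gives the following.

\begin{observation}\label{obs:onto}
If the components represent $r_1,\dots,r_m\in F$, then $\pi_1M$ maps onto $\langle X\mid r_1,\dots,r_m\rangle$.
\end{observation}

\mypar{Mapping classes}
Let $\Sigma$ be the closed oriented surface of genus $g$. Its fundamental group $\pi$ has standard generators $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$. The \emph{Torelli group} consists of the pointed mapping classes that act trivially on $H_1(\Sigma;\ZZ)$. A homomorphism $f:\pi\to T$ is \emph{null} if $f_*[\Sigma]=0$ in $H_2(T;\ZZ)$. Homomorphisms that extend over a handlebody are null, and mapping classes preserve this property. We need the following refinement of a theorem of Dunfield and Thurston~\cite{DT}. It is summarised after Theorem~1.4 of~\cite{KS} and proved in that paper.

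\begin{theorem}[\cite{KS}]\label{th:KS}
Let $T$ be a finite non-Abelian simple group and let $g$ be sufficiently large. Every even permutation of the set of $\Aut(T)$-orbits of null surjections $\pi\to T$ is induced by an element of the Torelli group that fixes every non-surjective homomorphism $\pi\to T$.
\end{theorem}

\section{Overview of Results}\label{sec:results}

\mypar{Non-nilpotent targets}
We study the following problem.

\begin{definition}
For a fixed group $G$, the problem $\Epi(G)$ asks, given a 3-manifold $M$, whether there is a surjective homomorphism $\pi_1M\to G$.
\end{definition}

If $G$ is finite then $\Epi(G)$ is in \NP, since a presentation of $\pi_1M$ can be read off the triangulation and the images of the generators form a certificate. If $G$ is Abelian then the problem is solved by computing $H_1(M;\ZZ)$.

\begin{theorem}[Main]\label{th:main}
Let $G$ be a finite group that is not nilpotent. Then $\Epi(G)$ is \NP-complete. More precisely, for every $d\geq1$ there is a polynomial-time algorithm that turns a formula $\Phi$ into a 3-manifold $M$ such that
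\begin{enumerate}
\item[(I)] if $\Phi$ is satisfiable, then $\pi_1M$ maps onto $F_d$;
\item[(II)] if $\Phi$ is unsatisfiable, then $\pi_1M$ does not map onto $G$.
\end{enumerate}
\end{theorem}

The first assertion follows from the second by taking $d=|G|$. It suffices to prove (II) for a quotient $Q$ of $G$ as in Lemma~\ref{lem:minimal}. The free choice of $d$ also gives results about infinite targets.

\begin{corollary}
If $G$ is finitely generated and has a finite non-nilpotent quotient, then $\Epi(G)$ is \NP-hard.
\end{corollary}

The \emph{cut number} of $M$ is the largest number of disjoint two-sided connected closed surfaces in $M$ whose union does not separate $M$. It equals the largest rank of a free quotient of $\pi_1M$~\cite{Jaco}. Since $F_2$ maps onto $S_3$, we obtain the following.

\begin{corollary}
For every $d\geq2$, it is \NP-hard to distinguish 3-manifolds with cut number at least $d$ from those with cut number at most $1$.
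\end{corollary}

\mypar{Covers}
Connected $k$-sheeted covers correspond to subgroups of index $k$. The cases $k\geq5$ of the next result are due to Kuperberg and Samperton~\cite[Corollary~1.3]{KS}, and the cases $k\leq 2$ are decided by homology. We prove the cases $k=3$ and $k=4$.

\begin{theorem}\label{th:covers}
Deciding whether a 3-manifold has a connected $k$-sheeted cover is possible in polynomial time for $k\leq2$, and is \NP-complete for every $k\geq3$.
\end{theorem}

\mypar{Nilpotent targets}
Many nilpotent groups are hard as well.

\begin{theorem}\label{th:nilpotent}
Let $Q$ be a finite $p$-group whose commutator subgroup is central and elementary Abelian, with rank greater than the minimum number of generators of $Q$. If a finite group $G$ maps onto $Q$, then $\Epi(G)$ is \NP-hard under randomised polynomial-time reductions.
\end{theorem}

However, ``not nilpotent'' cannot be weakened to ``not Abelian'' in Theorem~\ref{th:main}, unless $\textsf{P}=\NP$.

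\begin{lemma}\label{lem:heisenberg}
Let $p$ be an odd prime and let $G$ be the group of upper unitriangular $3\times3$ matrices over $\FF_p$. Then $\Epi(G)$ is solvable in polynomial time.
\end{lemma}
\begin{proof}
Two classes $a,b\in H^1(M;\FF_p)$ are the superdiagonal entries of a homomorphism $\pi_1M\to G$ if and only if $a\smile b=0$. Here we use that $H^2(\pi_1M;\FF_p)$ embeds in $H^2(M;\FF_p)$. The homomorphism is surjective if and only if $a$ and $b$ are independent. By Poincar\'e duality, $a\smile b=0$ means that $t(a,b,\cdot)=0$, where $t$ is the alternating trilinear cup product form. Draisma and Shaw proved that every alternating trilinear form on a space of dimension at least four over a finite field has independent $a,b$ with $t(a,b,\cdot)=0$~\cite{DS}. So the answer is yes if $\dim H^1(M;\FF_p)\geq4$. Otherwise there are at most $p^6$ pairs, and we test each by linear algebra.
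\end{proof}

\begin{example}
For odd $p$, let $G$ be the free group of class two and exponent $p$ on $\delta$ generators. Its commutator subgroup has rank $\binom{\delta}{2}$. Then $\Epi(G)$ is tractable for $\delta\leq2$ by Lemma~\ref{lem:heisenberg}, and hard for $\delta\geq4$ by Theorem~\ref{th:nilpotent}. Our results leave $\delta=3$ open.
\end{example}

\section{Active Coordinates}\label{sec:active}

Fix $d$ and a formula $\Phi$. We give two encodings of $\Phi$. In both, a generator stands for the element of a direct power of $F_d$ that equals $a_i$ on the assignments making certain literals true, and equals $1$ elsewhere.

For the first encoding, let $X$ consist of generators $x_i$ and $x_{i,v}$, where $i\in[d]$ and $v$ is a variable. Define the word $x_{i,\neg v}=x_{i,v}^{-1}x_i$, so that $x_i=x_{i,v}x_{i,\neg v}$. A \emph{conflict} is one of the triples
\[
(x_{i,v},\,x_{i,\neg v},\,x_{i,\neg v})\qquad\text{or}\qquad(x_{i,\neg\ell_1},\,x_{i,\neg\ell_2},\,x_{i,\neg\ell_3}),
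\]
where $\ell_1\vee\ell_2\vee\ell_3$ is a clause. Given a finite group $Q$, put $b=4+\lfloor\log_2|Q|\rfloor$. By adding unused variables we may assume that $|X|>b$. A \emph{frame} is a tuple $(Y;u_1,u_2,u_3)$, where $Y\subseteq X$ has size $b$ and $(u_1,u_2,u_3)$ is a conflict with entries in $F(Y)$. There are polynomially many frames, and boundedly many up to renaming generators.

\begin{lemma}\label{lem:conflict}
\begin{enumerate}
\item[(1)] If $\Phi$ is satisfiable, there is a surjection $\sigma:F(X)\to F_d$ that sends every generator to some $a_i$ or to $1$, and kills an entry of every conflict.
\item[(2)] If $\Phi$ is unsatisfiable and $h:F(X)\to H$ is a surjection with $1<|H|\leq|Q|$, there is a frame $(Y;u_1,u_2,u_3)$ such that $h(Y)$ generates $H$ and $h$ kills none of the $u_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Fix a satisfying assignment. Let $\sigma(x_i)=a_i$, and let $\sigma(x_{i,v})$ be $a_i$ if $v$ is true and $1$ otherwise. Then $\sigma$ kills $x_{i,\ell}$ for each false literal $\ell$, and every conflict involves a false literal.

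(2) Suppose that $h(x_i)\neq1$ for some $i$. Call a literal $\ell$ active if $h(x_{i,\ell})\neq1$. Since $x_i=x_{i,v}x_{i,\neg v}$, every variable has an active literal. Choose one for each variable and make it true. This assignment falsifies a clause, and $h$ kills no entry of the corresponding conflict. If instead $h$ kills every $x_i$, then $h(x_{i,v})\neq1$ for some $i$ and $v$. Hence $h(x_{i,\neg v})\neq1$ too, and we use a conflict of the first kind. A conflict involves at most four generators, and at most $\log_2|H|$ elements of $h(X)$ are needed to generate $H$. So a suitable $Y$ exists.
\end{proof}

The second encoding calls a coordinate active when its image is non-Abelian, as in~\cite{LZ}. It is used for nilpotent targets.

\begin{lemma}\label{lem:commuting}
Fix $K\geq2$. From $\Phi$ one can compute in polynomial time a presentation $\Gamma=\langle X\mid r_1,\dots,r_m\rangle$, with all $r_j\in\gamma_2F(X)$, such that
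\begin{enumerate}
\item[(1)] if $\Phi$ is satisfiable, then $\Gamma$ maps onto $F_d$;
\item[(2)] if $\Phi$ is unsatisfiable, then every quotient of $\Gamma$ of order at most $K$ is Abelian.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\kappa=\lfloor\log_2K\rfloor$ and $k=4\kappa$. We view partial assignments as consistent sets of literals. The generators are $x_{i,A}$, where $i\in[d]$ and $A$ is a partial assignment of size at most $k$. The relations are as follows.
\begin{enumerate}
\item[(R1)] $[x_{i,A},x_{i,B}]=1$.
\item[(R2)] $[x_{i,A},x_{j,B}]=1$ if $A\cup B$ is inconsistent or falsifies a clause.
\item[(R3)] $[x_{i,A},x_{j,B}]=[x_{i,A'},x_{j,B'}]$ if $A\cup B=A'\cup B'$.
\item[(R4)] $x_{i,A}^{-1}\,x_{i,A\cup\{v\}}\,x_{i,A\cup\{\neg v\}}$ commutes with every generator, if $|A|<k$ and $A$ does not assign $v$.
\end{enumerate}
Given a satisfying assignment, send $x_{i,A}$ to $a_i$ if the assignment extends $A$, and to $1$ otherwise. This respects the relations and proves (1).

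For (2), suppose that $H$ is a non-Abelian quotient of $\Gamma$ with $|H|\leq K$. We identify the generators with their images in $H$, and construct a satisfying assignment. Any family $H_1,\dots,H_r$ of pairwise commuting non-Abelian subgroups of $H$ has $r\leq\kappa$. Indeed, $H_{s+1}$ is not contained in $H_1\cdots H_s$, which centralises it, so these products increase strictly. Let $H_A=\langle x_{i,A}\mid i\in[d]\rangle$, and call $A$ \emph{active} if $H_A$ is non-Abelian. By (R2), an active $A$ falsifies no clause.

\begin{description}
\item[Claim 1: Some $C$ with $|C|\leq\kappa$ is active.]
Choose non-commuting $x_{i,A}$ and $x_{j,B}$ with $C=A\cup B$ of least size $s\leq2k$. By (R2), $C$ is consistent. For each $D\subseteq C$ of size $\lfloor s/2\rfloor$, the subgroup $\langle x_{i,D},x_{j,C\setminus D}\rangle$ is non-Abelian by (R3). For different $D$ and $D'$ of this size, $D\cup(C\setminus D')$ is a proper subset of $C$. So these subgroups commute pairwise, by minimality and (R1). Hence $s\leq\binom{s}{\lfloor s/2\rfloor}\leq\kappa$. Now (R3) with $A'=B'=C$ shows that $C$ is active.

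\item[Claim 2: A set of at most $k$ variables has at most $\kappa$ active assignments.]
By (R2), the subgroups of different assignments to the same variables commute.

\item[Claim 3: An active $A$ has an active extension to any larger set of at most $k$ variables.]
It is enough to add one variable $v$. By (R4), $H_A$ lies in the product of $H_{A\cup\{v\}}$, $H_{A\cup\{\neg v\}}$, and the centre of $H$. These three subgroups commute by (R2), so one of the first two is non-Abelian.
\end{description}

Let $I$ be the set of variables assigned by $C$. As long as adding at most three variables to $I$ increases its number of active assignments, add them. By Claim~2 this happens at most $\kappa-1$ times, so $|I|\leq k-3$ throughout. At the end, fix an active assignment $A$ to $I$. By Claim~3 and the stopping rule, $A$ has exactly one active extension $A_J$ to $I\cup J$, for each set $J$ of at most three variables. Give each variable $v$ its value in $A_{\{v\}}$. If $v\in J$, then $A_{\{v\}}$ has an active extension to $I\cup J$, which must be $A_J$. Thus our assignment agrees with $A_J$ on $J$. Taking $J$ to be the variables of a clause shows that the clause is satisfied.
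\end{proof}

\section{Switches: Proof of Theorem~\ref{th:main} in Case (A)}\label{sec:abelian}

Surgery on a knot imposes a relation, but it also frees a meridian. We control the meridian by attaching a chain of unknots to the knot.

\mypar{The link}
The data are words $r_1,\dots,r_m\in F=F(X)$ and, for each $j$, a non-empty sequence of \emph{weights} in $\ZZ F$. Choose disjoint, arbitrarily framed knots $K_1,\dots,K_m$ in $M_X$ that represent the words. To a knot $K=K_j$ with weights $g_1,\dots,g_k$ we attach \emph{auxiliary} components $A_1,B_1,\dots,A_k,B_k$. Each auxiliary component $C$ will bound an embedded disc $D_C$.

The $B_i$ are small round unknots. They bound disjoint flat discs that miss all the knots $K_j$. Put $B_0=K$, and write $g_i=\sum_s\varepsilon_sh_s$ with $\varepsilon_s=\pm1$ and $h_s\in F$. Take a small meridian disc of $B_{i-1}$ at the end of its whisker, oriented so that its boundary links $B_{i-1}$ positively. For each $s$, join it by a thin band to a new small meridian disc of $B_i$. Route the band so that, together with the whiskers of $B_{i-1}$ and $B_i$, it represents $h_s$. Give it a half-twist if necessary, so that the boundary of the new disc links $B_i$ with sign $\varepsilon_s$. All bands avoid each other, the knots $K_j$, and the flat and meridian discs, except at their ends. The union of these meridian discs and bands is $D_{A_i}$, and $A_i$ is its boundary. We give $A_i$ the whisker of $B_{i-1}$.

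Each auxiliary component is framed by its disc, except that the last one, $B_k$, receives one extra positive twist. Let $E$ be the exterior of the whole link, and let $M$ be the result of surgery. The size of the construction is polynomial in the total length of the words and weights.

\begin{lemma}\label{lem:switch}
Let $V$ be a finite-dimensional vector space over a prime field, and let $\rho:F\to\GL(V)$ kill every $r_j$. Suppose that, for every weight $g$, both $g$ and $g^*$ act on $V$ as the same scalar. Let $J$ be the set of those $j$ whose weights all act as non-zero scalars. Assume that
\begin{enumerate}
\item[(a)] the map $y\mapsto(y(r_j))_{j\in J}$, from cocycles $F\to V^*$ to $(V^*)^J$, is surjective;
\item[(b)] every cocycle $F\to V$ that vanishes on $r_j$ for all $j\in J$ vanishes on all $r_j$.
\end{enumerate}
Then every cocycle $z:\pi_1E\to V$ that vanishes on all longitudes factors through a cocycle $F\to V$ that vanishes on all $r_j$.
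\end{lemma}
\begin{proof}
For an auxiliary component $C$ and a based loop $\omega$ in $E$, define the intersection number $\omega\cdot D_C=\sum_q\varepsilon_qh_q\in\ZZ F$. The sum is over the points $q$ where $\omega$ crosses $D_C$, with sign $\varepsilon_q$. The element $h_q$ is the loop that follows $\omega$ to $q$ and returns through $D_C$ and the whisker of $C$. This number depends only on the class of $\omega$ in $\pi_1E$, and
\[
z_C(\omega)=\rho(\omega\cdot D_C)\,z(\mu_C)
\]
is a cocycle. It agrees with $z$ on $\mu_C$ and vanishes on all other meridians. Therefore $z'=z-\sum_Cz_C$ vanishes on all auxiliary meridians. So $z'$ is a cocycle on $\pi_1E_0$, where $E_0$ is the exterior of $K_1\cup\dots\cup K_m$.

Consider the chain attached to $K=K_j$. Write $p_i=z(\mu_{A_i})$ and $q_i=z(\mu_{B_i})$, so that $q_0=z(\mu_K)=z'(\mu_K)$. Put $p_{k+1}=q_k$, and let $c_i$ be the scalar by which $g_i$ acts. We evaluate $z=z'+\sum_Cz_C$ on the longitudes. Crossings on whiskers contribute nothing, as every longitude acts trivially on $V$. By construction, the non-zero intersection numbers of longitudes with discs are
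\begin{itemize}
\item $g_i$ for $A_i$ with $D_{B_i}$, and $g_i^*$ for $B_i$ with $D_{A_i}$;
\item $1$ for $B_{i-1}$ with $D_{A_i}$, and $1$ for $A_i$ with $D_{B_{i-1}}$ when $i\geq2$;
\item $1$ for the longitude of $B_k$ with $D_{B_k}$.
\end{itemize}
In $E_0$, the longitude of $A_1$ is homotopic to $\mu_K$, and the other auxiliary longitudes are null-homotopic. Hence the vanishing of $z$ on $\lambda_{A_i}$, $\lambda_{B_i}$, and $\lambda_K$ reads
\begin{equation}\label{eq:chain}
q_{i-1}+c_iq_i=0,\qquad c_ip_i+p_{i+1}=0,\qquad z'(\lambda_K)+p_1=0,
\end{equation}
for $i\in[k]$. The first two equations show that all $p_i$ and $q_i$ are multiples of $p_1$, and that
\begin{equation}\label{eq:switch}
z'(\mu_K)=(c_1\cdots c_k)^2\,p_1.
\end{equation}
In particular, $z'(\mu_{K_j})=0$ for $j\notin J$.

Next, let $y:F\to V^*$ be a cocycle, pulled back to $\pi_1E_0$. The cup product of $y$ and $z'$ is a class in $H^2(E_0)$ with coefficients in the prime field. It evaluates to zero on $\partial E_0$, because this cycle bounds. Both coefficient systems are trivial on each boundary torus, and $y$ vanishes on meridians. Summing over the tori gives
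\[
\sum_{j}\pm\,\langle y(r_j),z'(\mu_{K_j})\rangle=0.
\]
Only the indices in $J$ contribute, and by (a) the values $y(r_j)$ for $j\in J$ can be chosen freely. So $z'(\mu_{K_j})=0$ for all $j$, and $z'$ factors through $F$.

For $j\in J$, equation~\eqref{eq:switch} now gives $p_1=0$ in the chain of $K_j$, and so $z'(r_j)=0$ by~\eqref{eq:chain}. By (b), $z'(r_j)=0$ for all $j$. Using~\eqref{eq:chain} again, $p_1=0$ in every chain. Thus $z$ vanishes on all auxiliary meridians, and $z=z'$.
\end{proof}

\mypar{The reduction}
Let $Q=V\rtimes P$ be as in case (A) of Lemma~\ref{lem:minimal}. Let $e$ be the exponent of $P$ and $c$ its nilpotency class. We use the generators $X$ and the frames of Lemma~\ref{lem:conflict}.

A \emph{test} is a tuple $\tau=(Y;t_1,t_2,t_3)$ obtained from a frame $(Y;u_1,u_2,u_3)$ by taking each $t_j$ to be an iterated commutator $[\dots[u_j,y_1],\dots,y_l]$, with $0\leq l<c$ and all $y_i\in Y$. A homomorphism to $P$ \emph{fails} $\tau$ if it maps $F(Y)$ onto $P$ and sends each $t_j$ to a non-trivial central element. There are polynomially many tests, and we order them arbitrarily.

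We need an element of the group ring that detects failure. Let $\Lambda$ be the quotient of $F(Y)$ by the intersection of the kernels of all homomorphisms to $P$. It embeds in a finite power of $P$, so $\FF_p\Lambda$ is semisimple. Consider the irreducible $\FF_p\Lambda$-modules whose kernel in $F(Y)$ is the kernel of a homomorphism that fails $\tau$. Let $\theta_\tau\in\ZZ F(Y)$ be a lift of the sum of their central idempotents. Up to renaming generators there are boundedly many tests, so the $\theta_\tau$ come from a fixed finite table.

\begin{observation}\label{obs:theta}
Let $F$ act on $V$ through $\rho:F\to P$. Then $\theta_\tau$ and $\theta_\tau^*$ both act as $1$ if $\rho$ fails $\tau$, and as $0$ otherwise. On the trivial module $\FF_p$ they act as $0$.
\end{observation}
\begin{proof}
If $\rho(F(Y))=P$, then $V$ is an irreducible $F(Y)$-module with the same kernel as the restriction of $\rho$. This kernel determines whether $\rho$ fails $\tau$. Otherwise every irreducible summand of $V$ has a kernel of index less than $|P|$, as does the trivial module. This proves the assertions for $\theta_\tau$. The same argument applies to $V^*$, which is also faithful and irreducible, and the action of $\theta_\tau^*$ on $V$ is the transpose of that of $\theta_\tau$ on $V^*$.
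\end{proof}

For each test $\tau=(Y;t_1,t_2,t_3)$, fix $x_\tau\in X\setminus Y$ and put $s_\tau=x_\tau t_3x_\tau^{-1}$. For each $x\in X\setminus\{x_\tau\}$ take the word
\[
r_{\tau,x}=[t_1,[t_2,[s_\tau,x]]]^{\,e}.
\]
Its weights are the integer $e$, the element $\theta_\tau$, and the elements $1-\theta_{\tau'}$ for all tests $\tau'$ that precede $\tau$. Let $M$ be the manifold built from these data. It is computed in polynomial time.

If $\Phi$ is satisfiable, then the map $\sigma$ of Lemma~\ref{lem:conflict} kills one of $t_1,t_2,t_3$ in every test. Hence it kills every $r_{\tau,x}$, and (I) follows from Observation~\ref{obs:onto}. For (II) we prove three claims.

\begin{description}
\item[Claim 1: Every homomorphism $f:\pi_1M\to P$ kills all meridians.]
Suppose not, and let $N$ be the normal closure of the images of the meridians in the image of $f$. That image is nilpotent. So after passing to a quotient of it, we may assume that $N$ is central of prime order $q$, where $q$ divides $e$. Lift the elements of $X$ to $\pi_1E$. Their images under $f$ define a homomorphism $f'$ on $F$, which we pull back to $\pi_1E$. The maps $f$ and $f'$ agree modulo $N$, so $z(\omega)=f(\omega)f'(\omega)^{-1}$ is a homomorphism $\pi_1E\to N\cong\FF_q$. Every longitude maps to an $e$-th power in $F$, so it is killed by $f'$ and hence by $z$.

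Apply Lemma~\ref{lem:switch} to the trivial module $\FF_q$. The weight $e$ acts as zero, so $J=\emptyset$ and (a) is vacuous. Condition (b) holds because the words are $e$-th powers. Therefore $z$ vanishes on the meridians. But $z$ agrees with $f$ there, which contradicts $N\neq1$.

\item[Claim 2: If $\Phi$ is unsatisfiable, every surjection $\rho:F\to P$ fails a test.]
Take the frame given by Lemma~\ref{lem:conflict}. For each $j$, let $t_j$ be a longest iterated commutator of $u_j$ with elements of $Y$ that $\rho$ does not kill. It uses fewer than $c$ elements of $Y$. Its image commutes with $\rho(Y)$, and so is central.

\item[Claim 3: If $\rho$ fails $\tau$, a cocycle $z$ from $F$ to $V$ or $V^*$ that vanishes on all $r_{\tau,x}$ is a coboundary.]
Write $s=s_\tau$. The fixed vectors of a central element form a submodule, and the module is faithful and irreducible. So $t_1-1$, $t_2-1$, and $s-1=t_3-1$ act invertibly. Coboundaries vanish on the $r_{\tau,x}$, and after subtracting one we may assume that $z(s)=0$. Since $[s,x]$ acts trivially, equation~\eqref{eq:comm} gives
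\[
0=z(r_{\tau,x})=e\,(t_1-1)(t_2-1)(s-1)\,z(x).
\]
As $p\nmid e$, we get $z(x)=0$ for all $x\neq x_\tau$. In particular $z(t_3)=0$. Finally $s=[x_\tau,t_3]\,t_3$, so $0=z(s)=-(t_3-1)z(x_\tau)$. Hence $z=0$.
\end{description}

Suppose that $\Phi$ is unsatisfiable and that $\pi_1M$ maps onto $Q$. By Claim~1, the surjection has the form $(z,\rho)$, where $\rho$ factors through a surjection $F\to P$ and $z$ is a cocycle that vanishes on all longitudes. By Claim~2, there is a first test $\tau$ that $\rho$ fails. By Observation~\ref{obs:theta}, the weights act as scalars as required in Lemma~\ref{lem:switch}, and $J$ consists exactly of the $|X|-1$ words $r_{\tau,x}$.

Claim~3 gives condition (b). It also shows that the map in (a) has a kernel of dimension at most $\dim V$. The domain of that map has dimension $|X|\dim V$ and its codomain has dimension $(|X|-1)\dim V$, so (a) holds. By the lemma, $z$ factors through $F$ and vanishes on all the words. By Claim~3 it is a coboundary. So the image of $(z,\rho)$ lies in a conjugate of $P$, a contradiction. This proves (II).\qed

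\section{Filters: Proof of Theorem~\ref{th:main} in Case (B)}\label{sec:nonabelian}

Let $Q$, $S$, $T$, and $P=Q/S$ be as in case (B) of Lemma~\ref{lem:minimal}. Let $c\geq0$ be the nilpotency class of $P$. We identify $T$ with the first factor of $S$. We begin with a way of regluing a handlebody that removes one homomorphism to $T$ and creates none.

\begin{lemma}\label{lem:filter}
There are a genus $g$, an element $\varphi$ of the Torelli group, and a homomorphism $f_0:\pi\to T$ killing $\alpha_1,\dots,\alpha_g,\beta_g$, with the following property. If $f:\pi\to T$ kills $\varphi(\alpha_1),\dots,\varphi(\alpha_g)$ and $\beta_g$, then $f$ kills $\alpha_1,\dots,\alpha_g$, and $f\neq f_0$.
\end{lemma}
\begin{proof}
Take $g\geq|T|+2$ large enough for Theorem~\ref{th:KS}. Let $f_0$ kill all $\alpha_i$ as well as $\beta_{g-1}$ and $\beta_g$, and send $\beta_1,\dots,\beta_{g-2}$ onto a generating set of $T$. Choose distinct $t_1,t_2\in T\setminus\{1\}$. For $k=1,2$, let $f_k$ agree with $f_0$ on the generators, except that $f_k(\alpha_{g-1})=f_k(\beta_g)=t_k$. Each of the three maps kills a member of every pair $\alpha_i,\beta_i$. So they are well defined, extend over handlebodies, and are null. They are surjective, and they lie in different $\Aut(T)$-orbits because they agree on elements whose images generate $T$.

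By Theorem~\ref{th:KS}, choose $\varphi$ such that $f\mapsto f\circ\varphi$ cycles the orbits of $f_0$, $f_1$, $f_2$ in this order, and fixes all other orbits of null surjections and all non-surjective homomorphisms.

Let $f$ be as in the statement. Then $f\circ\varphi$ kills all $\alpha_i$, so it is null, and so is $f$. The map $f$ is not in the orbit of $f_1$ or $f_2$, since it kills $\beta_g$. It is not in the orbit of $f_0$, since $f_1$ does not kill $\alpha_{g-1}$. Hence $f$ and $f\circ\varphi$ have the same kernel.
\end{proof}

\mypar{The reduction}
We again use the generators $X$ and the frames of Lemma~\ref{lem:conflict}. Consider a frame $(Y;u_1,u_2,u_3)$ and a surjection $h:F(Y)\to Q$ that kills none of the $u_j$. Let $N_j$ be the normal closure of $u_j$ in $F(Y)$, and put
\[
\Delta=[[[N_1,N_2],N_3],\gamma_{c+1}F(Y)].
\]
Each $h(N_j)$ contains the unique minimal normal subgroup $S$. Since $S$ is perfect, it is also contained in $\gamma_{c+1}Q$, and therefore in $h(\Delta)$. Choose words $w_1,\dots,w_{g-1}\in\Delta$ with $h(w_i)=f_0(\beta_i)$. They come from a fixed finite table, up to renaming generators.

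For each such pair of a frame and a surjection, embed a handlebody of genus $g$ in $M_X$, with a whisker. These handlebodies are pairwise disjoint; let $E$ be their common exterior. We choose each embedding, and an identification of the boundary with $\Sigma$, so that
\begin{itemize}
\item the $\alpha_i$ bound discs in the handlebody;
\item $\beta_i$ represents $w_i$ in $F=F(X)$, for $i<g$;
\item the last handle is small and unknotted, and $\beta_g$ bounds a disc in $E$.
\end{itemize}
Let $M$ be obtained by gluing every handlebody back so that the $\varphi(\alpha_i)$ bound discs. Thus $F$ is the quotient of $\pi_1E$ by all copies of the $\alpha_i$, and $\pi_1M$ is its quotient by all copies of the $\varphi(\alpha_i)$.

Suppose that $\Phi$ is satisfiable. The map $\sigma$ of Lemma~\ref{lem:conflict} kills each $\Delta$. Its pullback to $\pi_1E$ is therefore trivial on each copy of $\pi$, and it descends to a surjection $\pi_1M\to F_d$. This proves (I).

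Now suppose that $\Phi$ is unsatisfiable and that $f:\pi_1M\to Q$ is surjective. We view $f$ as a map on $\pi_1E$.

\begin{description}
\item[Claim 1: $f$ sends every copy of $\pi$ into $S$.]
Let $N$ be the normal closure in $P$ of the images of all the copies. Let $\bar f$ be the induced map to $P/[N,P]$. It sends each copy of $\pi$ to an Abelian group and kills the $\varphi(\alpha_i)$. Since $\varphi$ acts trivially on homology, $\bar f$ kills the $\alpha_i$, and so it factors through $F$. The $w_i$ lie in $\gamma_{c+1}F$, so $\bar f$ also kills the $\beta_i$. Hence $N=[N,P]$. As $P$ is nilpotent, $N=1$.

\item[Claim 2: $f$ factors through $F$.]
By Claim~1, we may restrict $f$ to any copy of $\pi$ and project to any factor of $S$. The resulting map kills $\beta_g$ and the $\varphi(\alpha_i)$, so it kills the $\alpha_i$ by Lemma~\ref{lem:filter}. Hence $f$ kills all copies of the $\alpha_i$.
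\end{description}

Apply Lemma~\ref{lem:conflict} to the resulting surjection $F\to Q$. It gives a frame for which the restriction $h$ to $F(Y)$ is surjective and kills none of the $u_j$. On the corresponding copy of $\pi$, the map $f$ kills $\beta_g$ and all $\alpha_i$, and $f(\beta_i)=h(w_i)=f_0(\beta_i)$ for $i<g$. So this restriction of $f$ is $f_0$, which contradicts Lemma~\ref{lem:filter}. This proves (II), and completes the proof of Theorem~\ref{th:main}.\qed

\section{Covers: Proof of Theorem~\ref{th:covers}}\label{sec:covers}

Membership in \NP{} is certified by a transitive action on $k$ points. For $k=3$, let $Q=S_3$, $p=3$, and $e=2$. For $k=4$, let $Q=A_4$, $p=2$, and $e=3$. In both cases $Q=V\rtimes P$ is as in case (A), with $P$ cyclic of order $e$. Every transitive permutation group of degree $k$ either is isomorphic to $Q$ or has a quotient of order $p$. So we need to exclude the latter quotients too.

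Take the words and weights of Section~\ref{sec:abelian} with $d=2$. For each $x\in X$, add the word $x^e$. Its weights are $e$ and the elements $1+y+\dots+y^{e-1}$ for all $y\in X$. Let $M$ be the resulting manifold.

Suppose that $\Phi$ is satisfiable. The group $Q$ is generated by two elements of order $e$. Compose $\sigma$ with the map that sends $a_1,a_2$ to these elements. The composite kills all the old and new words, so $\pi_1M$ maps onto $Q$ by Observation~\ref{obs:onto}. Hence $M$ has a connected $k$-sheeted cover.

Suppose that $\Phi$ is unsatisfiable. The proof of Claim~1 in Section~\ref{sec:abelian} is unchanged, as the new words are $e$-th powers and have $e$ among their weights. Let $\rho:F\to P$ be surjective. The weight $1+y+\dots+y^{e-1}$ and its image under the involution act on $V$ as $e$ if $\rho(y)=1$, and as $0$ otherwise. The latter happens for some $y$, so no new word belongs to $J$. The argument of Section~\ref{sec:abelian} then shows that $\pi_1M$ does not map onto $Q$.

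Finally, apply Lemma~\ref{lem:switch} to the trivial module $\FF_p$. By Observation~\ref{obs:theta}, $J$ now consists exactly of the new words. The map $z\mapsto(z(x^e))_{x\in X}$ is a bijection from the homomorphisms $F\to\FF_p$ to $\FF_p^X$, because $p\nmid e$. So (a) and (b) hold, and every homomorphism $\pi_1M\to\FF_p$ is zero. Thus $M$ has no connected $k$-sheeted cover.\qed

\section{Nilpotent Targets: Proof of Theorem~\ref{th:nilpotent}}\label{sec:nilpotent}

Let $Z=\gamma_2Q$ and let $U$ be the Frattini quotient of $Q$. Both are vector spaces over $\FF_p$. Write $\zeta=\dim Z$ and $\delta=\dim U$, so that $\zeta>\delta$ by assumption. The commutator induces an alternating bilinear map $\langle\cdot,\cdot\rangle:U\times U\to Z$ whose values span $Z$.

We use two facts about links in $S^3$ whose linking numbers all vanish. First, modulo the third term of the lower central series, the $0$-framed longitude of a component $j$ equals $\prod_{a<b}[\mu_a,\mu_b]^{t(j,a,b)}$. Here $t$ is the alternating function given by Milnor's triple linking numbers~\cite{Milnor}. Second, a band sum of three components with suitably oriented Borromean rings, placed in a small ball, adds $1$ to their triple linking number. It changes no other triple or pairwise linking number~\cite{Cochran,Sullivan}.

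\mypar{The reduction}
Take the presentation $\Gamma=\langle X\mid r_j,\ j\in R\rangle$ of Lemma~\ref{lem:commuting}, with $d=|G|$ and $K=|Q|$. Add trivial relators until
\[
|R|\geq\delta|X|+2\zeta^2+2.
\]
Start with the unlink indexed by $X$. For each $j\in R$, add a knot $K_j$ that represents $r_j$ in the complement of the unlink. Since $r_j\in\gamma_2F(X)$, this knot has linking number zero with each component of the unlink. By adding clasps between the knots we make their mutual linking numbers zero as well.

For each set of three components, at least two of which are indexed by $R$, perform a number of Borromean band sums chosen independently and uniformly from $\{0,\dots,p-1\}$. Modulo $p$, the corresponding triple linking numbers become independent and uniformly distributed. Deleting one of the Borromean rings undoes the band sum. So the components indexed by $X$ still form an unlink, and each $K_j$ still represents a conjugate of $r_j$. We choose whiskers so that it represents $r_j$. Let $M$ be the result of $0$-surgery on all components.

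If $\Phi$ is satisfiable, then $\pi_1M$ maps onto $\Gamma$ by Observation~\ref{obs:onto}, and hence onto $G$. Assume from now on that $\Phi$ is unsatisfiable.

A homomorphism $f:\pi_1M\to Q$ determines a vector $u\in U^{X\cup R}$, given by the images of the meridians. Since $f$ kills the longitudes,
\begin{equation}\label{eq:milnor}
\sum_{a<b}t(j,a,b)\,\langle u_a,u_b\rangle=0\qquad\text{for all }j\in R.
\end{equation}
For any $u\in U^{X\cup R}$, let $Z(u)$ be the span of the $\langle u_l,u_a\rangle$ with $l\in R$ and $a\in X\cup R$.

\begin{description}
\item[Claim 1: If $f$ is surjective, then $Z(u)=Z$.]
Work in $Q/Z(u)$. The meridians of the knots $K_l$ have central images there, as the $u_a$ span $U$. The longitude of $K_j$ is the product of the word $r_j$, read in the meridians of the unlink, and some conjugates of meridians of the $K_l$ and their inverses. For each $l$ the total exponent of these conjugates is zero, because all linking numbers and framings vanish. So the images of the meridians indexed by $X$ satisfy every relation $r_j$. They generate a quotient of $\Gamma$ of order at most $K$, which is Abelian by Lemma~\ref{lem:commuting}. Together with central elements they generate $Q/Z(u)$. Hence this group is Abelian.

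\item[Claim 2: A fixed $u$ with $Z(u)=Z$ satisfies~\eqref{eq:milnor} with probability at most $p^{-\zeta(|R|-2\zeta)}$.]
Choose pairs $(l_i,a_i)$ for $i\in[\zeta]$, with $l_i\in R$, such that the $\langle u_{l_i},u_{a_i}\rangle$ form a basis of $Z$. Let $R'$ consist of the indices in $R$ that occur in none of these pairs, so $|R'|\geq|R|-2\zeta$. The numbers $t(j,l_i,a_i)$ with $j\in R'$ and $i\in[\zeta]$ belong to different triples, and are independent and uniform modulo $p$. Among the equations indexed by $R'$, the number $t(j,l_i,a_i)$ occurs only in equation $j$. Condition on all other triple linking numbers. Then the left-hand sides of these equations are independent and uniform in $Z$.
\end{description}

There are $p^{\delta(|X|+|R|)}$ vectors $u$. By the two claims and $\zeta\geq\delta+1$, the probability that $\pi_1M$ maps onto $Q$ is at most
\[
p^{\,\delta(|X|+|R|)-\zeta(|R|-2\zeta)}\leq p^{\,\delta|X|+2\zeta^2-|R|}\leq\tfrac14 .
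\]
So, with probability at least $3/4$, the group $\pi_1M$ does not map onto $G$.\qed

\appendix

\section{From Words to Triangulations}\label{app:triangulate}

The following steps are routine; compare~\cite{HLP}. Place the unlink indexed by $X$ in a row in a cubical grid, with disjoint flat spanning discs. An arc that represents a given word passes through these discs in the order of its letters. We give each passage its own position in the disc, and each connecting arc its own height. In this way, any family of knots, bands, and handles of polynomial total word length can be drawn disjointly in a grid of polynomial size. Clasps and Borromean rings are patterns of constant size.

The mapping class $\varphi$ of Section~\ref{sec:nonabelian} is a fixed product of Dehn twists. Regluing a handlebody by $\varphi$ is therefore the same as surgery on a fixed framed link in a collar of its boundary~\cite{Lickorish}, which we draw along the handles. Thus each of our manifolds is obtained by surgery on a link of edge paths in a grid of polynomial size, with polynomially bounded framings.

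Triangulate $S^3$ with this link as a subcomplex, subdivide barycentrically twice, and remove an open regular neighbourhood of the link. After a further subdivision of polynomial size, each framed longitude is the core of a simplicial annulus in its boundary torus. Attach a thickened disc along each annulus, and cone off the remaining boundary spheres. This triangulates the manifold in polynomial time.

\end{document}
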